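\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\sg}{\sigma}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}{\operatorname{ang}}

\begin{document}

\title[Uniform failure of the four-soliton condition]{Uniform failure of Hirota's four-soliton condition:\\ an absolute bound on the number of solitons of $L\,(D_x^3+\Lambda)^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge1$ the bilinear equations $L(D_x^3+\Lambda)^{2n+1}f\cdot f=0$ satisfy the three-soliton
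condition on their principal component. Shi proved that they fail the four-soliton condition,
and bounded the number of their nondegenerate solitons by a linear function of $n$. We
strengthen this in two directions. First, the number of solitons is bounded by an absolute
constant, independent of $n$, $L$, $\Lambda$ and the dimension. For complex momenta we obtain
$7291$ for the G\"urses--Pekcan family and $10^{25}$ in general. For real momenta we obtain
$10$, and $6$ if all phase factors are positive. The proof identifies the four-soliton
residuals of all multiplicities with the Taylor coefficients of one entire function, and
locates the zeros of that function. Second, we remove the hypothesis on the form of the
equation: for an arbitrary bilinear polynomial, a non-hyperplane component of multiplicity at
least three that carries the three-soliton condition is a cubic graph, and the four-soliton
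condition fails on it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Three solitons but not four}
A bilinear equation $P(D)f\cdot f=0$ of KdV type always has one- and two-soliton solutions
\cite{Hirota}. The three-soliton condition (3SC) is the first restriction on $P$, and since
Hietarinta's search \cite{Hietarinta} it has been used as a test of integrability. G\"urses and
Pekcan \cite{GP} found equations that pass this test and fail the four-soliton condition (4SC).
They belong to the class
\begin{equation}\label{eq:family}
L\,(D_x^3+\Lam)^{2n+1}f\cdot f=0,\qquad n\ge1,
\end{equation}
where $L\ne0$ and $\Lam\notin\C D_x$ are linear forms in the Hirota operators. The
G\"urses--Pekcan family is the case $L=D_x$, and Ito's family is the case $L=\Lam$.

Shi \cite[Theorem~6.10]{ShiI} proved that every equation \eqref{eq:family} fails the 4SC at
generic momenta of the principal component $k^3+\Lam(\bp)=0$. Special momenta can still give
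solutions with four or more solitons, so the quantitative form of this theorem is a bound on
their number. In \cite[Section~8]{ShiI} the maximum over $\C$ is shown to be four or five for
$n=1$, and five for $n=2$, $L=D_x$. For general $n$ the bounds obtained there come from the
degree of the four-soliton polynomial, and they grow linearly with $n$.

\subsection{The number of solitons}
We show that the number of solitons does not grow with $n$. Our results on \eqref{eq:family}
are the following.
\begin{enumerate}
\item \textbf{A sector criterion (Theorem~\ref{thm:sector}).} There is an explicit open set of
complex four-point configurations, defined by one inequality between angles, on which the 4SC
fails for all $n\ge1$ simultaneously.
\item \textbf{An absolute bound (Theorems~\ref{thm:GP} and~\ref{thm:all}).} Every sufficiently
large nondegenerate configuration contains four momenta in this set. Hence the number of
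nondegenerate complex solitons of \eqref{eq:family} is bounded by an absolute constant.
\item \textbf{Real data (Theorem~\ref{thm:real}).} A real equation \eqref{eq:family} has at most
ten nondegenerate real solitons, and at most six if the phase factors are positive.
\end{enumerate}

Table~\ref{tab:max} compares the bounds. The order of growth in $n$ is now optimal, but we do
not claim that the constants are sharp. The complex bounds improve on \cite{ShiI} for large
$n$, and the real bounds for every $n\ge2$.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
data & $L$ & bound from \cite{ShiI} & bound proved here\\
\hline
complex & $D_x$ & $5n-6$ \ $(n\ge3)$ & $7291$\\
complex & $\Lam$ & $5n+3$ & $31591$\\
complex & arbitrary & $40n+17$ & $10^{25}$\\
real & arbitrary & $40n+16$ & $10$\\
real, positive phase factors & arbitrary & $40n+16$ & $6$\\
\hline
\end{tabular}
\medskip
\caption{Upper bounds for the number of nondegenerate solitons of \eqref{eq:family} on the
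whole dispersion variety. The third column is \cite[Theorems~8.2, 8.20, 8.21]{ShiI}.}
\label{tab:max}
\end{table}

The starting point is the pair of determinant expansions behind the residual formula
\cite[Theorem~6.1]{ShiI}. The new step is to sum over $n$. This gives an entire function built
from $\sinh$ and $\cosh$. When its zeros lie in a half-plane away from the origin, the
Gauss--Lucas theorem shows that none of its Taylor coefficients vanishes. This last principle
is classical, and is closely related to the half-plane property of the elementary symmetric
polynomials \cite{COSW}.

\subsection{Arbitrary polynomials}
The failure of the 4SC in \eqref{eq:family} is attributed in \cite{ShiI} to the multiplicity of
the principal component. In \cite[Theorem~D]{ShiII} it is extended to every polynomial that
satisfies the 3SC on a cubic graph of multiplicity at least three. Repeated factors are also
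excluded in \cite[Theorem~1.7]{ShiIII}, for polynomials in two variables that have no linear
factor and satisfy the 3SC on their whole zero set. We show that multiplicity at least three is
an obstruction on every component other than a hyperplane.
\begin{enumerate}
\item[(4)] \textbf{Multiple components (Theorem~\ref{thm:multiple}).} Let $P\neq0$ be any even
polynomial with $P(0)=0$. On a non-hyperplane component of multiplicity at least three, the 3SC
and the 4SC never hold together. The 3SC alone forces the component to be of the form
$k^3+\Lam=0$.
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:prelim} recalls the soliton conditions and their form on the principal
component. Section~\ref{sec:sector} proves the sector criterion, and Section~\ref{sec:max}
derives the bounds. Section~\ref{sec:multiple} treats arbitrary polynomials, and
Section~\ref{sec:discussion} lists what remains open. Sections~\ref{sec:sector}
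and~\ref{sec:max} use no computer-assisted result. Section~\ref{sec:multiple} uses
classification theorems of \cite{ShiI,ShiII}, stated in Section~\ref{subsec:known}, some of
which have computer-assisted proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{The \texorpdfstring{$N$}{N}-soliton conditions}
Let $P\ne0$ be an even polynomial on $\C^d$ with $P(0)=0$, and let $V(P)$ be its zero set.
Momenta $\bp_1,\dots,\bp_N\in V(P)$ are \emph{nondegenerate} if $P(\bp_i\pm\bp_j)\neq0$ for
$i\ne j$. Their phase factors and Hirota's ansatz are
\[
A(\bp,\bq):=-\frac{P(\bp-\bq)}{P(\bp+\bq)},\qquad
f_N=\sum_{I\subseteq\{1,\dots,N\}}\ \prod_{\substack{i<j\\ i,j\in I}}A(\bp_i,\bp_j)\ \prod_{i\in I}e^{\bp_i\cdot t+\delta_i}.
\]
We call nondegenerate momenta \emph{$N$-soliton data} if $P(D)f_N\cdot f_N=0$ for all
$\delta_1,\dots,\delta_N$. Put
\begin{equation}\label{eq:SN}
S_M(\bp_1,\dots,\bp_M):=\sum_{\sg\in\{\pm1\}^M}P\Bigl(\sum_i\sg_i\bp_i\Bigr)\prod_{i<j}\sg_i\sg_jP(\sg_i\bp_i-\sg_j\bp_j).
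\end{equation}
Nondegenerate momenta are soliton data if and only if, for every $M\le N$, $S_M$ vanishes on
every $M$ of them \cite{Hirota}, \cite[Section~2.1]{ShiI}. The \emph{$M$-soliton condition}
holds on a component $V$ of $V(P)$ if $S_M$ vanishes on $V^M$.

\subsection{The families on shell}
Let $P=LQ^{2n+1}$, where $Q(\bp)=k^3+\Lam(\bp)$ and $k$ is the $x$-component of $\bp$. Then
$V(P)=V_L\cup V_Q$ with $V_L=\{L=0\}$ and $V_Q=\{Q=0\}$. Two momenta on $V_L$ are degenerate, so
\begin{equation}\label{eq:one}
\text{soliton data contain at most one momentum on }V_L .
\end{equation}
For $\bp_i\in V_Q$ write
\[
\ell_i:=L(\bp_i),\qquad x_i:=k_i^2,\qquad y_i:=\ell_i^2 .
\]
Since $Q(\bp_i\pm\bp_j)=\pm3k_ik_j(k_i\pm k_j)$, two or more such momenta are nondegenerate
exactly when the $x_i$ are nonzero and distinct and the $y_i$ are distinct. Their phase factors
are
\begin{equation}\label{eq:phase}
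A(\bp_i,\bp_j)=\frac{\ell_i-\ell_j}{\ell_i+\ell_j}\Bigl(\frac{k_i-k_j}{k_i+k_j}\Bigr)^{2n+1}.
\end{equation}

For $a=(a_1,\dots,a_4)$ put $\Delta(a):=\prod_{i<j}(a_i-a_j)$, $e_1(a):=\sum a_i$ and
$H(a):=\frac13\bigl(e_1(a)^3-\sum a_i^3\bigr)$. On $V_Q^4$ one has
$Q(\sum\sg_i\bp_i)=3H(\sg k)$, where $\sg k=(\sg_ik_i)_i$. Hence \eqref{eq:SN} becomes
\begin{equation}\label{eq:reduction}
S_4=\bigl(3^{7}(k_1k_2k_3k_4)^{3}\bigr)^{2n+1}\sum_\sg e_1(\sg\ell)\Delta(\sg\ell)\,\bigl[H(\sg k)\Delta(\sg k)\bigr]^{2n+1};
\end{equation}
see \cite[Proposition~3.2]{ShiI}. The products $e_1\Delta$ and $H\Delta$ are the alternants with
exponents $(4,2,1,0)$ and $(5,3,1,0)$. As in the proof of \cite[Theorem~6.1]{ShiI}, expansion
along the rows of exponent $1$ and $0$, respectively, gives
\begin{equation}\label{eq:rows}
\begin{aligned}
e_1(a)\Delta(a)&=\Delta(a_1^2,\dots,a_4^2)\sum_i\frac{a_i}{\prod_{j\ne i}(a_i^2-a_j^2)},\\
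H(a)\Delta(a)&=-a_1a_2a_3a_4\,\Delta(a_1^2,\dots,a_4^2)\sum_i\frac{1}{a_i\prod_{j\ne i}(a_i^2-a_j^2)}.
\end{aligned}
\end{equation}

\section{The generating function and the sector criterion}\label{sec:sector}

\subsection{All multiplicities at once}
Let $\bp_1,\dots,\bp_4\in V_Q$ be nondegenerate, and put
\begin{equation}\label{eq:zlambda}
z_i:=\frac1{x_i\prod_{j\ne i}(x_i-x_j)^2},\qquad
\lambda_i:=k_i\ell_i\prod_{j\ne i}\frac{x_i-x_j}{y_i-y_j}.
\end{equation}
These numbers do not depend on $n$. The $z_i$ are nonzero, and at most one $\lambda_i$ vanishes.
Define the entire function
\begin{equation}\label{eq:G}
G(\tau):=\sum_{i=1}^4\lambda_i\cosh\sqrt{\tau z_i}\ \prod_{j\ne i}\frac{\sinh\sqrt{\tau z_j}}{\sqrt{\tau z_j}}.
\end{equation}

\begin{proposition}[Generating function]\label{prop:G}
For $n\ge1$ and $P=LQ^{2n+1}$, one has $S_4(\bp_1,\dots,\bp_4)=0$ if and only if
$G^{(n-1)}(0)=0$.
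\end{proposition}

\begin{proof}
Put $v_i:=\ell_i/\prod_{j\ne i}(y_i-y_j)$ and $w_i:=1/\bigl(k_i\prod_{j\ne i}(x_i-x_j)\bigr)$, so
that $z_i=w_i^2$ and $\lambda_i=v_i/w_i$. By \eqref{eq:reduction} and \eqref{eq:rows}, $S_4$ is a
nonzero multiple of $T_{2n+1}$, where
\[
T_m:=\sum_\sg\sg_1\sg_2\sg_3\sg_4\Bigl(\sum_i\sg_iv_i\Bigr)\Bigl(\sum_j\sg_jw_j\Bigr)^m .
\]
In the exponential generating function the sums over the four signs separate:
\[
\sum_{m\ge0}T_m\frac{t^m}{m!}=16\sum_iv_i\cosh(tw_i)\prod_{j\ne i}\sinh(tw_j)=16\,w_1w_2w_3w_4\,t^3\,G(t^2).
\]
Now compare the coefficients of $t^{2n+1}$.
\end{proof}

\subsection{The criterion}
For $c=(c_1,\dots,c_4)\in\C^4\setminus\{0\}$ let $\ang(c)$ be the least opening of a closed sector
with vertex $0$ that contains all $c_i$.

\begin{theorem}[Sector criterion]\label{thm:sector}
Let $\bp_1,\dots,\bp_4\in V_Q$ be nondegenerate, and suppose that
\begin{equation}\label{eq:criterion}
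\ang(z)+2\ang(\lambda)<\pi .
\end{equation}
Then $S_4(\bp_1,\dots,\bp_4)\ne0$ for every $n\ge1$.
\end{theorem}

\begin{proof}
We show that no Taylor coefficient of $G$ vanishes. A common rotation of the $z_i$ multiplies
each coefficient by a nonzero number. We may therefore assume that
$|\arg z_i|\le\theta:=\frac12\ang(z)<\frac\pi2$. By \eqref{eq:criterion} there is $\eps>0$ with
\begin{equation}\label{eq:eps}
\tfrac\pi2+\eps+\theta+\ang(\lambda)<\pi .
\end{equation}

\emph{Step 1: $G$ has no zero in the closed sector $|\arg\tau|\le\frac\pi2+\eps$.} For such $\tau$
the five numbers $1,\tau z_1,\dots,\tau z_4$ lie in a closed sector $W$ of opening at most
$\frac\pi2+\eps+\theta<\pi$. Thus $W$ is a convex cone containing $1$ and no negative number. If
$0\neq\zeta\in W$ and $a>0$, then $1+a/\zeta$ is a nonzero element of the conjugate sector, so
$\zeta/(\zeta+a)\in W$. The partial fraction expansion
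\[
h(\zeta):=\sqrt\zeta\coth\sqrt\zeta=1+2\sum_{j\ge1}\frac{\zeta}{\zeta+\pi^2j^2}
\]
now gives $h(W)\subseteq1+W\subseteq W\setminus\{0\}$. Write
\begin{equation}\label{eq:G-factored}
G(\tau)=\prod_{j=1}^4\frac{\sinh\sqrt{\tau z_j}}{\sqrt{\tau z_j}}\ \sum_{i=1}^4\lambda_i\,h(\tau z_i).
\end{equation}
The product is nonzero because no $\tau z_j$ is negative. By \eqref{eq:eps} the terms of the sum
lie in a sector of opening less than $\pi$, and at least three of them are nonzero. Hence
$G(\tau)\ne0$.

\emph{Step 2: $G$ is not a polynomial.} For $\tau>0$ we can take $W=\{|\arg\zeta|\le\theta\}$.
Then $|h(\tau z_i)|\ge1$, and the terms of the sum in \eqref{eq:G-factored} lie in a fixed sector
of opening less than $\pi$. So the sum is bounded away from zero. The product grows faster than
any power of $\tau$ as $\tau\to+\infty$.

\emph{Step 3: the derivatives.} The zeros $\tau_\nu$ of $G$ avoid a disc about $0$ and the sector
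of Step~1. Hence they lie in a half-plane $\operatorname{Re}\tau\le-c$ with $c>0$. Since $G$ has
order at most $\frac12$, Hadamard's theorem gives $G(\tau)=G(0)\prod_\nu(1-\tau/\tau_\nu)$, and the
product is infinite by Step~2. Fix $r\ge0$. By the Gauss--Lucas theorem, the $r$-th derivative of
a partial product of degree greater than $r$ has no zero in $\operatorname{Re}\tau>-c$. By
Hurwitz's theorem, $G^{(r)}$ is either zero-free there or identically zero, and Step~2 excludes
the latter. So $G^{(r)}(0)\ne0$, and Proposition~\ref{prop:G} finishes the proof.
\end{proof}

\begin{remark}\label{rem:special}
For $L=D_x$ and for $L=\Lam$ one has, respectively,
\[
\lambda_i=x_i,\qquad\qquad \lambda_i=-\frac{x_i^2}{\prod_{j\ne i}(x_i^2+x_ix_j+x_j^2)} .
\]
For real wavenumbers both angles in \eqref{eq:criterion} are then zero. This special case of the
criterion is \cite[Theorem~8.1(iii)]{ShiI}, proved there by a sum of squares.
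\end{remark}

\section{Maximal soliton numbers}\label{sec:max}

By Theorem~\ref{thm:sector}, soliton data of \eqref{eq:family} cannot contain four momenta of
$V_Q$ that satisfy \eqref{eq:criterion}. It remains to find such a quadruple in every large
configuration, and this problem does not involve $n$.

\subsection{The G\"urses--Pekcan and Ito families}
We use the labelling proof of the Erd\H os--Szekeres theorem \cite{ES,Seidenberg}.

\begin{lemma}\label{lem:chain}
Any $244$ distinct complex numbers contain four, $x_1,\dots,x_4$, such that the six differences
$x_j-x_i$ $(i<j)$ have arguments in one half-open interval of length $\pi/5$.
\end{lemma}

\begin{proof}
For $\nu=0,\dots,4$ write $x\prec_\nu x'$ if $\arg(x'-x)\in[\nu\pi/5,(\nu+1)\pi/5)$. These
relations are strict partial orders, and any two distinct numbers are comparable in one of them.
Label each $x$ by the five sizes of the largest $\prec_\nu$-chains ending at $x$. Distinct numbers
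receive distinct labels. If there were no chain of four elements, there would be at most
$3^5=243$ labels.
\end{proof}

\begin{theorem}\label{thm:GP}
Let $n\ge1$. Complex $N$-soliton data of \eqref{eq:family} have $N\le7291$ if $L=D_x$, and
$N\le31591$ if $L=\Lam$.
\end{theorem}

\begin{proof}
Put $\varphi:=\pi/15$ if $L=D_x$, and $\varphi:=\pi/65$ if $L=\Lam$. Divide the momenta on $V_Q$
into $2\pi/\varphi$ classes, so that $\arg x_i$ varies in a half-open interval of length $\varphi$
on each class. Suppose that some class has $244$ elements, and choose four of them by
Lemma~\ref{lem:chain}. Let $\alpha_{ij}=\alpha_{ji}$ be the arguments of their differences, taken
in the interval of that lemma. Then
\[
-\arg z_i=\arg x_i+2\sum_{j\ne i}\alpha_{ij}.
\]
In the difference of these expressions for two indices $i,j$, the term $\alpha_{ij}$ cancels.
Hence $\ang(z)<\varphi+4\pi/5$.

If $L=D_x$, Remark~\ref{rem:special} gives $\ang(\lambda)<\varphi$. So the left side of
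\eqref{eq:criterion} is less than $3\varphi+4\pi/5=\pi$.

If $L=\Lam$, all the numbers $x_i^2$ and $x_i^2+x_ix_j+x_j^2$ have arguments in one half-open
interval of length $2\varphi$. Each $\lambda_i/\lambda_j$ is a product of three quotients of such
numbers, so $\ang(\lambda)<6\varphi$. The left side of \eqref{eq:criterion} is then less than
$13\varphi+4\pi/5=\pi$.

Both cases contradict Theorem~\ref{thm:sector}. With \eqref{eq:one} we obtain
$N\le30\cdot243+1$ and $N\le130\cdot243+1$, respectively.
\end{proof}

\subsection{An arbitrary linear factor}
For general $L$ the $y_i$ need not be related to the $x_i$, and directions have to be controlled
in two planes. It is enough, however, to compare the opposite edges of a quadruple.

Consider finitely many nondegenerate momenta on $V_Q$. Choose $14$ real lines through $0\in\C$,
at consecutive angles $\pi/14$, that contain none of the differences $x_j-x_i$, $y_j-y_i$
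$(i\neq j)$. They cut $\C$ into $28$ open sectors. The \emph{type} of an ordered pair $(i,j)$ is
the pair of sectors containing $x_j-x_i$ and $y_j-y_i$. Evaluating the $14$ real linear forms that
define the lines at the $x_i$, and then at the $y_i$, gives $28$ linear orders on the indices. The
type of $(i,j)$ is determined by comparing $i$ with $j$ in these orders.

The proof of the next lemma uses the idea of matchings with low crossing number \cite{CW}.

\begin{lemma}\label{lem:pairs}
Any $N_0:=5\cdot10^{21}$ indices contain four distinct ones, $a,b,c,e$, such that $(a,b)$ and
$(c,e)$ have the same type, and $(a,c)$, $(a,e)$, $(b,c)$, $(b,e)$ have the same type.
\end{lemma}

\begin{proof}
Put $R:=20000$, and cut each of the $28$ orders into $R$ consecutive blocks of $N_0/R$ indices.
Call two indices equivalent if they lie in the same block of every order. The blocks of the $14$
orders coming from the $x_i$ are separated by $14(R-1)$ lines in the $x$-plane. Since $g$ lines
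form at most $1+g(g+1)/2$ regions, there are fewer than $(14R)^2/2<4\cdot10^{10}$ regions. The
same holds in the $y$-plane. So there are fewer than $1.6\cdot10^{21}<N_0/3$ equivalence classes.

Pair off the indices within each class, leaving at most one over. This gives more than $N_0/3$
disjoint pairs. Orient each pair according to the first order, so that at most $28^2/2=392$ types
occur. More than $N_0/1176$ of the pairs then have a common type. Let $(a,b)$ be one of them.

Each of the $28$ blocks containing $a$ and $b$ contains at most $N_0/(2R)$ pairs. Hence at most
$14N_0/R<N_0/1176$ pairs share a block with $(a,b)$. Choose a pair $(c,e)$ of the common type that
shares no block with $(a,b)$. In each order, $c$ and $e$ either both precede or both follow the
block of $a$ and $b$. This proves the second assertion.
\end{proof}

\begin{theorem}[Absolute bound]\label{thm:all}
For every $n\ge1$ and all $L$, $\Lam$, in any number of variables, complex $N$-soliton data of
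\eqref{eq:family} have $N<10^{25}$.
\end{theorem}

\begin{proof}
Suppose that $N\ge10^{25}$. By \eqref{eq:one}, after deleting at most one momentum, all momenta
lie on $V_Q$ and have $\ell_i\ne0$. Divide them into $42^2$ classes, on each of which $\arg x_i$
and $\arg(k_i\ell_i)$ vary in half-open intervals of length $\pi/21$. Since $42^2N_0<10^{25}-1$,
some class contains four indices as in Lemma~\ref{lem:pairs}.

For these four indices put
\[
E_{ij}:=(x_i-x_j)^2,\qquad F_{ij}:=\frac{y_i-y_j}{x_i-x_j}.
\]
Both expressions are symmetric in $i,j$. Any two disjoint pairs among the four indices have the
same type when suitably oriented. Hence the quotient of their values of $E$ has argument of
absolute value less than $\pi/7$, and the same holds for $F$. If $i,j,i',j'$ are the four indices
in any order, then
\[
\frac{z_j}{z_i}=\frac{x_i}{x_j}\cdot\frac{E_{ii'}}{E_{jj'}}\cdot\frac{E_{ij'}}{E_{ji'}},\qquad
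\frac{\lambda_j}{\lambda_i}=\frac{k_j\ell_j}{k_i\ell_i}\cdot\frac{F_{ii'}}{F_{jj'}}\cdot\frac{F_{ij'}}{F_{ji'}} .
\]
All these quotients have arguments of absolute value less than $\pi/21+2\pi/7=\pi/3$. Therefore
$\ang(z)<\pi/3$ and $\ang(\lambda)<\pi/3$, which contradicts Theorem~\ref{thm:sector}.
\end{proof}

\subsection{Real data}
Let the $x_i$ be distinct real numbers, and place the indices on a circle in the order of
increasing $x_i$. Any four indices then split in a unique way into two pairs whose chords cross.
We call this their \emph{$x$-splitting}. The sign of $\prod_{j\ne i}(x_i-x_j)$, taken within the
four indices, is positive on one of the two pairs and negative on the other. For distinct real
$y_i$ the \emph{$y$-splitting} is defined in the same way.

\begin{lemma}\label{lem:six}
Any six indices contain four whose $x$-splitting and $y$-splitting agree.
\end{lemma}

\begin{proof}
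An index $a$ has two neighbours on the $y$-circle. One of them, $b$, is not opposite to $a$ on the
$x$-circle. After deleting a suitable third index, $a$ and $b$ are neighbours on both circles.
Read both circles from $a$ to $b$ through the three remaining indices.

If two of these, $c$ and $c'$, occur in this order in both readings, then both splittings of
$\{a,c,c',b\}$ are $ac'\,|\,cb$. Otherwise the readings are $a,c,c',c'',b$ and $a,c'',c',c,b$.
Then both splittings of $\{a,c,c',c''\}$ are $ac'\,|\,cc''$.
\end{proof}

\begin{theorem}[Real data]\label{thm:real}
Let $n\ge1$, and let $L$ and $\Lam$ be real. Real $N$-soliton data of \eqref{eq:family} have
$N\le10$. If all their phase factors are positive, then $N\le6$.
\end{theorem}

\begin{proof}
We may assume that $N\ge4$. Real soliton data with at least four momenta lie on $V_Q$
\cite[Theorem~8.2]{ShiI}. For every quadruple all $z_i$ are positive. So by
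Theorem~\ref{thm:sector} the nonzero $\lambda_i$ cannot all have the same sign.

Divide the momenta into the two classes $k_i\ell_i\ge0$ and $k_i\ell_i<0$. If four momenta of one
class had equal $x$- and $y$-splittings, the sign of $\prod_{j\ne i}(x_i-x_j)/(y_i-y_j)$ would be
independent of $i$. Their nonzero $\lambda_i$ would then have the same sign. By
Lemma~\ref{lem:six}, each class therefore has at most five elements.

By \eqref{eq:phase}, $A(\bp_i,\bp_j)$ has the sign of $(x_i-x_j)(y_i-y_j)$. If all phase factors
are positive, the two circles coincide. Then the splittings of every quadruple agree, and each
class has at most three elements.
\end{proof}

\section{Components of multiplicity at least three}\label{sec:multiple}

In this section $P\ne0$ is an arbitrary even polynomial with $P(0)=0$. We let $C$ be an
irreducible factor of $P$ of degree at least two and multiplicity $\mu$, and we assume the 3SC on
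$V=V(C)$.

\subsection{Known restrictions}\label{subsec:known}
For an integral weight vector $\omega$ let $P^\omega$ be the part of $P$ of highest weight. We use
the following results of Shi.
\begin{enumerate}
\item[(K1)] If $C$ is homogeneous, then $P$ is a quadratic form \cite[Theorem~A]{ShiII}.
\item[(K2)] $P^\omega$ satisfies the 3SC on every component of $V(C^\omega)$
\cite[Section~1.3]{ShiII}.
\item[(K3)] If $C\in\C[u,v]$, every edge of the Newton polygon of $C$ is parallel to $(1,0)$,
$(0,1)$, $(1,\pm1)$, $(j,-1)$ or $(1,-j)$ with $j\in\{2,3,5\}$ \cite[Theorem~G(iv)]{ShiII}.
\item[(K4)] If $C$ is $uv-1$, $u^2-v$ or $u^5-v$, then $\mu\le2$
\cite[Theorems~9.15 and~9.17]{ShiI}, \cite[Theorem~E]{ShiII}.
\item[(K5)] Let $C=u^3-v$, where $u,v$ are two of the coordinates. Then $\mu$ is odd, and the 4SC
fails on $V$ if $\mu\ge3$. If moreover $P\in\C[u,v]$ is homogeneous for the weights $(1,3)$, then
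$P/C^\mu$ is a constant multiple of one of
\begin{gather*}
u,\qquad v,\qquad u^3+2v,\qquad u^3+rv\quad(r^2-7r+1=0),\qquad u^2(u^3-4v),\\
u(u^3-4v)(u^3+2v),\qquad (u^3-4v)(u^6+28u^3v+16v^2)
\end{gather*}
\cite[Theorem~D]{ShiII}.
\end{enumerate}

For a plane curve with $\mu\ge3$ these results leave two cases: asymptotes that miss the origin,
and branches asymptotic to a cubic graph. The next two lemmas deal with them.

\subsection{Two lemmas on plane curves}
Let $d=2$. Since $V$ is not a line, $P(\bp\pm\bq)\ne0$ for general $\bp,\bq\in V$. Dividing
$S_3=0$ by the values of $P$ at the three pairwise sums gives
\begin{equation}\label{eq:3SC}
\begin{aligned}
&P(\br+\bp-\bq)A(\bp,\br)+P(\br-\bp+\bq)A(\bq,\br)\\
&\qquad=-A(\bp,\bq)\bigl[P(\bp+\bq+\br)A(\bp,\br)A(\bq,\br)+P(\bp+\bq-\br)\bigr].
\end{aligned}
\end{equation}

\begin{lemma}[Asymptotes]\label{lem:asymptotes}
Some branch of $V$ at infinity is not asymptotic to a line that misses the origin.
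\end{lemma}

\begin{proof}
Suppose the contrary. For a given branch choose linear coordinates in which $v\to\infty$ and
$u\to c\ne0$ along it. Let $g(u)$ be the leading coefficient of $P$ as a polynomial in $v$. Then
$g(c)=0$, and $g$ is even or odd. For general $\br\in V$, as $\bp$ tends to infinity on the branch,
\[
A(\bp,\br)\longrightarrow\chi(\br):=-\frac{g(c-u(\br))}{g(c+u(\br))}.
\]
If $\chi\equiv1$ on $V$, then $g(u+2c)=\pm g(u)$ identically, and $g$ would have infinitely many
zeros. So $\chi\not\equiv1$.

The nonconstant function $u$ is unbounded on $V$, so there is a second branch with a different
direction. Let $\chi'\not\equiv1$ be its limit function, and let $\mathbf e$, $\mathbf e'$ be
direction vectors of the two branches. Scale $\mathbf e'$ so that the top homogeneous part of $P$
is nonzero at $\mathbf e\pm\mathbf e'$. Let $\bp\sim T\mathbf e$ and $\bq\sim T\mathbf e'$ on the
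two branches, with $T\to\infty$. For fixed $\br$ the quotients $P(\bp+\bq\pm\br)/P(\bp+\bq)$ and
$P(\bp-\bq\pm\br)/P(\bp-\bq)$ tend to $1$. Dividing \eqref{eq:3SC} by $P(\bp-\bq)$ and passing to
the limit gives $\chi+\chi'=\chi\chi'+1$. Thus $(\chi-1)(\chi'-1)=0$ on the irreducible curve $V$,
a contradiction.
\end{proof}

The second lemma lets two momenta collide, a device also used in \cite{ShiII,ShiIII}. We turn the
resulting identity into a linear dependence that survives rescaling.

\begin{lemma}[Multiplicity at infinity]\label{lem:jump}
Suppose that $V$ has a branch $v=\rho(u)\sim u^3$, $u\to\infty$. Let $\omega=(1,3)$, and let $\mu'$
be the multiplicity of $u^3-v$ in $P^\omega$. Then $\mu'\le\mu+2$.
\end{lemma}

\begin{proof}
\emph{Step 1: a linear dependence.} On a holomorphic arc $\bp(s)=(s,\rho(s))$ in $V$ write
$A=A(\bp(s),\bp(t))$ and $\delta=\rho'(s)-\rho'(t)$. Define the following functions of $(s,t)$:
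\begin{gather*}
M:=P\bigl(2\bp(s)+\bp(t)\bigr)A+P\bigl(2\bp(s)-\bp(t)\bigr)A^{-1},\\
\phi_1:=\delta^{\mu-1}\bigl(\delta\,\partial_s\log A-\mu\rho''(t)\bigr),\qquad
\phi_2:=\delta^{\mu},\qquad\phi_3:=\delta^{\mu+1}.
\end{gather*}
We claim that for general $t,t'$ the six functions of $s$
\begin{equation}\label{eq:six}
M(s,t')\phi_j(s,t),\qquad M(s,t)\phi_j(s,t')\qquad(j=1,2,3)
\end{equation}
are linearly dependent. We may assume that $M\not\equiv0$.

Expand $P=\sum_{j\ge\mu}c_j(u)\eta^j$ with $\eta=v-\rho(u)$ and $c_\mu\not\equiv0$. In
\eqref{eq:3SC} take $\bp=\bp(s+\eps)$, $\bq=\bp(s-\eps)$ and $\br=\bp(t)$. At the points
$\br\pm(\bp-\bq)$,
\[
u=t\pm2\eps,\qquad\eta=\pm2\eps\delta-2\eps^2\rho''(t)+O(\eps^3).
\]
Hence the left side of \eqref{eq:3SC} equals
$(2\eps)^mA\cdot\bigl(\sum_jb_j(t)\phi_j+O(\eps)\bigr)$, where
\[
\begin{aligned}
m&=\mu,&(b_1,b_2,b_3)&=(0,\,2c_\mu,\,0)&&\text{for even }\mu,\\
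m&=\mu+1,&(b_1,b_2,b_3)&=(c_\mu,\,2c_\mu',\,2c_{\mu+1})&&\text{for odd }\mu.
\end{aligned}
\]
The right side equals $-A(\bp,\bq)\,A\cdot(M+O(\eps))$, and $A(\bp,\bq)$ does not depend on $t$.
Therefore
\[
\sum_jb_j(t)\phi_j(s,t)=\kappa(s)M(s,t)
\]
for some function $\kappa$. Eliminating $\kappa$ between $t$ and $t'$ proves the claim.
Equivalently, the Wronskian in $s$ of the functions \eqref{eq:six} vanishes identically in
$(s,t,t')$.

\emph{Step 2: rescaling.} Let $w$ be the weight of $P^\omega$. Apply Step~1 to the polynomial
$T^{-w}P(Tu,T^3v)$ and the arc $v=T^{-3}\rho(Tu)$ over the disc $|u-1|<\frac12$. As $T\to+\infty$,
these converge to $P^\omega$ and, uniformly, to the arc $v=u^3$. The Wronskians converge near a
general point $(s,t,t')$. So the functions \eqref{eq:six} formed from $P^\omega$ and $\rho=u^3$,
still with the exponent $\mu$ in the $\phi_j$, are linearly dependent for general $t,t'$. They are
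rational functions.

\emph{Step 3: orders at $s=t$.} We now work with $P^\omega$ and $\bp(s)=(s,s^3)$. An irreducible
factor $u$, $v$ or $u^3+cv$ with $c\ne0,-4$ contributes a simple zero of $A$ at $s=t$. The factor
$u^3-4v$ takes the values $-3(s\pm t)(s\mp t)^2$ at $\bp(s)\pm\bp(t)$, so it contributes a simple
pole. By (K2) and the list in (K5), $A$ therefore has order $\mu'+1$ at $s=t$.

At $2\bp(s)-\bp(t)$ one has $u^3-v=6s(s-t)^2$. So the second term of $M$ has order
$2\mu'-(\mu'+1)=\mu'-1$, while the first has order at least $\mu'+1$. Thus $M\not\equiv0$, and $M$
has order $\mu'-1$. The bracket in $\phi_1$ tends to $6t(\mu'+1-\mu)$, which is nonzero because
$\mu'\ge\mu$. So $\phi_1,\phi_2,\phi_3$ have the exact orders $\mu-1$, $\mu$, $\mu+1$.

Suppose that $\mu'\ge\mu+3$, and take general $t,t'$. At $s=t$ the first three functions
\eqref{eq:six} have the orders $\mu-1$, $\mu$, $\mu+1$, and the last three have order at least
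$\mu+2$. So in any linear relation the coefficients of the first three vanish. The same argument
at $s=t'$ applies to the last three. This contradicts Step~2.
\end{proof}

\subsection{The general theorem}

\begin{theorem}[Multiple components]\label{thm:multiple}
Let $P\ne0$ be an even polynomial on $\C^d$ with $P(0)=0$. Let $V$ be an irreducible component of
$V(P)$ that is not a hyperplane and has multiplicity $\mu\ge3$. If $P$ satisfies the 3SC on $V$,
then $V=\{k^3+\Lam=0\}$ for linearly independent linear forms $k$ and $\Lam$, the multiplicity
$\mu$ is odd, and $P$ fails the 4SC on $V$.
\end{theorem}

\begin{proof}
By (K5) it is enough to determine $V$.

\emph{The case $d=2$.} For a branch of $V$ at infinity choose linear coordinates in which
$v\to\infty$ and $u=o(v)$. Then $u\sim cv^\beta$ with $c\ne0$ and rational $\beta<1$. Let $\omega$
be an integral vector that is a positive multiple of $(\beta,1)$. The polynomial $C^\omega$
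vanishes on the curve $u=cv^\beta$, so the Newton polygon of $C$ has an edge parallel to
$(1,-\beta)$. By (K3),
\[
\beta\in\{-1,\ 0,\ \tfrac12,\ \tfrac13,\ \tfrac15\}.
\]
The polynomial $P^\omega$ is even, vanishes at $0$ and is divisible by $(C^\omega)^\mu$. Hence (K2)
and (K4) exclude $\beta=-1,\frac12,\frac15$. If $\beta=0$, the branch is asymptotic to the line
$u=c$, which misses the origin. By Lemma~\ref{lem:asymptotes}, some branch therefore has
$\beta=\frac13$.

Rescale so that $v\sim u^3$ on this branch, and take $\omega=(1,3)$. By (K2) and (K5), $u^3-v$ is
the only irreducible factor of $P^\omega$ of multiplicity at least three. So $C^\omega=(u^3-v)^j$
up to a constant. Lemma~\ref{lem:jump} gives
\[
j\mu\le\mu'\le\mu+2<2\mu .
\]
Hence $j=1$ and $C=u^3+a_2u^2+a_1u+a_0-v$. Since $P$ is even, it is also divisible by
$C(-u,-v)^\mu$. As $\mu'<2\mu$, the polynomials $C(-u,-v)$ and $C(u,v)$ must be proportional. So
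$a_2=a_0=0$, and $V$ has the required form.

\emph{The case $d\ge3$.} By (K1), $V$ is not a cone, so the projection
$V\setminus\{0\}\to\mathbb P^{d-1}$ is dominant. Apply Bertini's theorem
\cite[Chapter~I, \S6]{Jouanolou} to the preimage of a general line. It shows that the restriction
of $C$ to a general plane through the origin is irreducible, of degree $\deg C$. The restriction of
$P$ is nonzero and satisfies the hypotheses of the case $d=2$. Consequently $C$ is an odd cubic,
and its cubic part restricts to the cube of a linear form on a general plane. The projective zero
set of the cubic part thus meets a general line in one point, so it is a hyperplane. Therefore
$C=k^3+\Lam$ with linear forms $k$ and $\Lam$, which are independent because $C$ is irreducible.
\end{proof}

\begin{remark}
Both hypotheses on $V$ are needed. The polynomial $u^2(uv-1)^2(uv-3)$ satisfies all soliton
conditions on its double component $uv=1$ \cite[Remark~9.12]{ShiI}. On a hyperplane through the
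origin every pair factor in \eqref{eq:SN} vanishes, whatever the multiplicity.
\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection*{Multiplicity as an obstruction}
The degree of the four-soliton polynomial of \eqref{eq:family} grows with $n$, so a count of its
zeros gives no uniform bound. Theorem~\ref{thm:sector} shows instead that these zeros avoid a fixed
open set, which every large configuration meets. Theorem~\ref{thm:multiple} shows that the cubic
dispersion relation in \eqref{eq:family} is forced: apart from hyperplanes, no other component of
multiplicity at least three carries the 3SC.

\subsection*{Open problems}
(1) We have not determined the exact maximal number of solitons for general $n$. The best absolute
bound is at least five over $\mathbb R$ and over $\C$, and at least four for real data with positive
phase factors \cite[Theorems~8.16 and~8.7]{ShiI}. We know no six-soliton data for any equation
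\eqref{eq:family}, and it is natural to ask whether five is the optimal constant. Our proofs use
only the arguments of the numbers \eqref{eq:zlambda}. They use neither their moduli nor the
conditions $S_M=0$ with $M\ge5$.

(2) By Theorem~\ref{thm:multiple} and \cite[Theorem~D]{ShiII}, the polynomials satisfying the 3SC
on a non-hyperplane component of multiplicity at least three form three families, one of which is
\eqref{eq:family}. We do not know whether the number of complex solitons is uniformly bounded for
the other two.

\end{document}
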